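\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\CR}{\mathcal{CR}_\varphi}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf Continuous and smooth complete Lyapunov functions for random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conley's fundamental theorem provides a continuous complete Lyapunov function for every flow on a compact metric space. Liu obtained a measurable one for random flows whose base is a separable metric space. In this paper it is shown that a random semiflow on a Polish space, over an arbitrary probability space, has a complete Lyapunov function which is continuous in the state and smooth along orbits. Its orbital derivative is negative at every point outside the random chain recurrent set, and it separates and orders the chain transitive components. For a $C^k$ system on a manifold the function can be taken to be $C^k$ in the state. On a compact manifold, under a logarithmic integrability condition, its derivatives are moreover tempered. An example shows that this growth bound is optimal.
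\end{abstract}

\section{Introduction and main result}

Our starting point is the following result of Conley \cite{Con}, known as the fundamental theorem of dynamical systems.

\begin{theorem}{\bf (Conley).}
A flow on a compact metric space has a complete Lyapunov function. This is a continuous function which decreases strictly along the orbits that are not chain recurrent, has a nowhere dense set of values on the chain recurrent set, and takes the same value at two chain recurrent points exactly when they lie in the same chain transitive component.
\end{theorem}

Recall that an $\epsilon$-$T$-chain is a finite sequence of orbit segments of duration at least $T$, separated by jumps smaller than $\epsilon$. A point is chain recurrent if such a chain leads from it back to itself for all $\epsilon,T>0$. Conley first describes these points by means of countably many attractor-repeller pairs, and then adds up one Lyapunov function for each pair. Hurley \cite{Hu1,Hu2} and Patr\~ao \cite{Pat} extended the theory to maps and semiflows on noncompact spaces. For ordinary differential equations, smooth complete Lyapunov functions were obtained in \cite{BS,FP}, and the orbital derivative can even be prescribed on a compact set of nonrecurrent points \cite{GHS}.

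Less is known for random dynamical systems (RDS). Liu \cite{Liu1} introduced random chain recurrence and described it by random attractors; see Chen and Duan \cite{CD1} for noncompact spaces. In \cite{Liu2}, Liu constructed a complete Lyapunov function for random flows. There the base must be a separable metric space with its Borel $\sigma$-algebra, and the function is only measurable. For random semiflows \cite[Theorem 3.2]{Liu3} it is again only measurable. In addition, it is monotone only almost everywhere with respect to an auxiliary measure, and strict decrease is obtained for one random initial point at a time, outside an event of small probability. For cocycles over a continuous base flow, Chen and Duan \cite{CD2} give a function which is continuous in the state, but which is only asserted to be nonincreasing outside the chain recurrent set. Lyapunov functions for a single random attractor or a finite Morse decomposition, some of them continuous in the state, are constructed in \cite{AS,CLL,JQW,LJS}.

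In this paper we remove the hypothesis on the base and obtain continuity, strict decrease and separation of components simultaneously, for semiflows as well as flows. Write $\Theta_t(\omega,x)=(\theta_t\omega,\varphi(t,\omega)x)$ for the skew product of an RDS $\varphi$. The random chain relation $\mathcal C(\omega)\subset X\times X$, defined in Section 2, records which points can be reached from which by chains. It determines the chain recurrent set $\CR(\omega)$ and its components. Our main result is the following.

\begin{theorem}\label{main}{\bf (continuous complete Lyapunov function).}
Let $\varphi$ be an RDS, not necessarily invertible, on a Polish space $X$ over an arbitrary probability space $(\Omega,\mathcal F,\PP)$. Then $\varphi$ has a random chain relation $\mathcal C$ with closed and transitive sections. There are a measurable function $L:\Omega\times X\to[0,1]$ and a nonrandom compact nowhere dense set $\Sigma\subset[0,1]$ such that the following hold for every $\omega$.
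\begin{enumerate}
\item[(1)] $L(\omega,\cdot)$ is continuous. For each $x$ the function $t\mapsto L(\Theta_t(\omega,x))$ is $C^\infty$ on $[0,\infty)$. Its derivative $\dot L(\omega,x)$ at $t=0$ is bounded, and continuous in $x$.
\item[(2)] If $x\in\CR(\omega)$, then $L(\Theta_t(\omega,x))=L(\omega,x)$ for all $t>0$. If $x\notin\CR(\omega)$, then $\dot L(\omega,x)<0$ and $L(\Theta_t(\omega,x))<L(\omega,x)$ for all $t>0$.
\item[(3)] $L(\omega,\CR(\omega))$ is contained in $\Sigma$. It is compact if $X$ is compact.
\item[(4)] Two points of $\CR(\omega)$ have the same value of $L(\omega,\cdot)$ if and only if they lie in the same chain transitive component. If $(x,y)\in\mathcal C(\omega)$, then $L(\omega,x)\ge L(\omega,y)$, with equality only if $x$ and $y$ lie in the same component.
\end{enumerate}
\end{theorem}

Theorem \ref{attr} below shows that $\CR$ is the set given by the attractor-repeller formula of \cite{Liu1,Liu2}. Hence Theorem \ref{main} contains the main theorem of \cite{Liu2}. For smooth systems we can say more.

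\begin{theorem}\label{smooth}{\bf (smooth complete Lyapunov function).}
Assume in addition that $X$ is a finite dimensional smooth manifold and that $\varphi$ is of class $C^k$, $1\le k\le\infty$. Then $L$ can be chosen so that the following hold for all $\omega$ in a $\theta$-invariant set of full measure.
\begin{enumerate}
\item[(i)] $L(\theta_t\omega,x)$ and $\dot L(\theta_t\omega,x)$ have $x$-derivatives up to order $k$, jointly continuous in $(t,x)$. The derivatives of $L(\omega,\cdot)$ of positive order vanish on $\CR(\omega)$.
\item[(ii)] If $X$ is compact and the integrability condition (\ref{IC}) holds, then for every finite $j\le k$
\[
\lim_{t\to\pm\infty}\frac1{|t|}\log^+\|L(\theta_t\omega,\cdot)\|_{C^j}=0 .
\]
\end{enumerate}
\end{theorem}

This applies with $k=\infty$ to stochastic differential equations with smooth coefficients on compact manifolds. Example \ref{sharp} shows that no prescribed sublinear function can replace $|t|$ in (ii), that the integrability condition cannot be omitted, and that $L$ need not admit a nonrandom modulus of continuity. To our knowledge, no complete Lyapunov function that is continuous in the state was previously available for general RDS.

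The proof replaces the entrance time used in \cite{Liu2} by the time which an orbit spends outside a trapping set while the noise lies in a fixed good event. This occupation time depends continuously on the initial point, although the trapping set is only measurable in $\omega$. We then select countably many such functions by an essential supremum over pairs of points. Several ingredients come from earlier work. Trapping sets made of chain end points and the final Cantor-type sum are Conley's. The use of a countable basis to select the attractors follows Hurley \cite{Hu2}. Essential suprema of random sets appear in Crauel and Scheutzow \cite{CS}. Integration along orbits is a classical way to produce Lyapunov functions; see \cite{AS,HMH,Pat} for uses close to ours.

\section{Preliminaries}

Throughout, $(\Omega,\mathcal F,\PP)$ is a probability space and $\theta:\mathbb R\times\Omega\to\Omega$ is a measurable flow preserving $\PP$. We assume neither separability, completeness nor ergodicity. The space $X$ is Polish, $d$ is a compatible metric, $Q\subset X$ is countable and dense, and $\mathcal O$ is a countable basis of $X$.

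\begin{definition}
An {\em RDS} is a measurable map $\varphi:[0,\infty)\times\Omega\times X\to X$ such that each $\varphi(t,\omega):X\to X$ is continuous and, for all $\omega,x$ and $s,t\ge0$,
\[
\varphi(0,\omega)={\rm id},\qquad \varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\circ\varphi(s,\omega),\qquad \lim_{t\downarrow0}\varphi(t,\omega)x=x .
\]
\end{definition}

The last condition is weaker than the continuity in $(t,x)$ assumed in \cite{Liu1,Liu2}. It is not imposed in \cite{Liu3}, but Theorem \ref{main} fails without it. Indeed, if $\varphi(t)x=0$ for all $t>0$ and $x\in[0,1]$, then no function has a negative orbital derivative at the nonrecurrent point $1$.

A {\em random point} is a measurable map $\Omega\to X$. A {\em random continuous function} is measurable in $\omega$ and continuous in $x$, and is therefore jointly measurable. A family $K(\omega)$ of closed, possibly empty, sets is a {\em random closed set} if $d(x,K(\omega))\in[0,\infty]$ is measurable for each $x$. Equivalently, $\{\omega:K(\omega)\cap O\ne\emptyset\}\in\mathcal F$ for each open $O$. The complement of a random closed set is a {\em random open set}.

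We use the projection and selection theorems \cite[III.22, III.23]{CV} in the following form. If $Y$ is Polish and $H\in\mathcal F\otimes\mathcal B(Y)$, then the projection of $H$ to $\Omega$ lies in the completion of $\mathcal F$, and some measurable $y:\Omega\to Y$ satisfies $(\omega,y(\omega))\in H$ for almost every $\omega$ in that projection.

A {\em waiting time} is an almost surely finite random variable $T:\Omega\to(0,\infty]$. A {\em tolerance} $\epsilon(\omega,x)$ is a member of one of the following classes, which is fixed once and for all:
\begin{itemize}
\item[(a)] the positive random variables, independent of $x$, as in \cite{Liu1,Liu2,Liu3};
\item[(b)] the positive random continuous functions, following \cite{Hu1,CD1}.
\end{itemize}
The two choices give the same notions when $X$ is compact. Theorems \ref{main} and \ref{smooth} hold for both.

\begin{definition}\label{chain}
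Let $x$ be a random point and $E\in\mathcal F$. An {\em $\epsilon$-$T$-chain from $x|_E$ to $(\omega,y)$} is a sequence $(\omega_i,x_i)_{i=0}^n$, $n\ge1$, with $\omega_0\in E$, $x_0=x(\omega_0)$ and $(\omega_n,x_n)=(\omega,y)$, together with real numbers $t_i$ such that
\[
\omega_i=\theta_{t_i}\omega_{i-1},\qquad t_i\ge T(\omega_i),\qquad d(\varphi(t_i,\omega_{i-1})x_{i-1},x_i)<\epsilon(\omega_i,x_i)
\]
for $1\le i\le n$. For random points $x,y$ and $D\in\mathcal F$, we write {\em $x\rightsquigarrow y$ on $D$} if, for every event $E\subset D$, every tolerance $\epsilon$ and every waiting time $T$, there is an $\epsilon$-$T$-chain from $x|_E$ to $(\omega,y(\omega))$ for almost every $\omega\in E$.
\end{definition}

These are the pull-back chains of \cite{Liu1}, read along a single noise path. The event $E$ prevents a chain from exploiting the unrelated values that $x$ takes on other parts of $\Omega$.

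\begin{definition}
A set $\mathcal C\in\mathcal F\otimes\mathcal B(X\times X)$ is a {\em random chain relation} if, for all random points $x,y$ and all $D\in\mathcal F$,
\[
x\rightsquigarrow y\ \mbox{on }D\quad\Longleftrightarrow\quad (x(\omega),y(\omega))\in\mathcal C(\omega)\ \mbox{for almost every }\omega\in D .
\]
The {\em random chain recurrent set} is $\CR(\omega)=\{x:(x,x)\in\mathcal C(\omega)\}$. Two of its points $x,y$ lie in the same {\em chain transitive component} if both $(x,y)$ and $(y,x)$ belong to $\mathcal C(\omega)$.
\end{definition}

By the selection theorem, applied to the difference of two such sets, any two random chain relations have equal sections almost surely. Existence is proved in Section 3 with the help of the next two lemmas.

\begin{lemma}\label{ess}
(i) Every family of events has a countable subfamily whose union contains each member of the family up to a null set.

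(ii) Let $(F_i)_{i\in I}$ be nonnegative random continuous functions on $\Omega\times Y$, where $Y$ is a separable metric space. There is a countable $J\subset I$ such that, for each $i\in I$, almost surely
\[
\{y:F_i(\omega,y)>0\}\subset\bigcup_{j\in J}\{y:F_j(\omega,y)>0\}.
\]
\end{lemma}
\noindent{\bf Proof.} For (i), take a countable subfamily whose union has maximal probability. For (ii), let $O$ run through a countable basis of $Y$ and let $m\in\mathbb N$. The sets $\{\omega:F_i(\omega,\cdot)\ge1/m\mbox{ on }O\}$ are events, since the inequality can be tested on a countable dense subset of $O$. Apply (i) to them for each $(O,m)$, and let $J$ consist of all the indices selected. If $F_i(\omega,y)>0$, then $\omega$ belongs to one of these events with $y\in O$, and the assertion follows. \hfill$\square$

\medskip
For $W\in\mathcal F$, let $W^*$ be the $\theta$-invariant event on which the two limits
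$\lim_{t\to\pm\infty}t^{-1}\int_0^t\one_W(\theta_s\omega)\,ds$ exist and are positive.

\begin{lemma}\label{erg}
Let $W\in\mathcal F$.

(i) The event $W'=W\cap W^*$ satisfies $\PP(W')=\PP(W)$ and $W'\subset(W')^*$.

(ii) Let $K$ be a random closed set. For almost every $\omega\in W$ and every $y\notin K(\omega)$, the set of $t>0$ with $\theta_t\omega\in W$ and $\varphi(t,\omega)y\notin K(\theta_t\omega)$ has positive Lebesgue measure.
\end{lemma}
\noindent{\bf Proof.} (i) By Birkhoff's theorem both limits almost surely equal the conditional probability of $W$ given the invariant events. This is positive almost everywhere on $W$. An orbit in $W^*$ visits $W$ and $W'$ at the same times, so $W^*\subset(W')^*$.

(ii) The function $g(\omega,y)=\one_W(\omega)\min\{1,d(y,K(\omega))\}$ is $1$-Lipschitz in $y$. Lebesgue's differentiation theorem along each orbit, Fubini's theorem and the invariance of $\PP$ show that almost surely
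\[
\lim_{\delta\downarrow0}\frac1\delta\int_0^\delta g(\theta_t\omega,y)\,dt=g(\omega,y)\qquad\mbox{for all }y\in Q .
\]
By the Lipschitz property this extends to all $y\in X$. Since $\varphi(t,\omega)y\to y$ as $t\downarrow0$, we may also replace $g(\theta_t\omega,y)$ by $g(\Theta_t(\omega,y))$. The limit is positive if $\omega\in W$ and $y\notin K(\omega)$. \hfill$\square$

\section{The random chain relation}

\begin{definition}
Let $K$ be a random closed set, $\epsilon$ a tolerance and $T$ a waiting time. Put
\[
U(\omega)=\{y:d(y,K(\omega))<\epsilon(\omega,y)\}.
\]
We call $(K,\epsilon,T)$ a {\em trap} if, for each $t\ge0$, almost every $\omega$ satisfies
\begin{equation}\label{trap}
t\ge T(\theta_t\omega)\ \Longrightarrow\ \varphi(t,\omega)U(\omega)\subset K(\theta_t\omega).
\end{equation}
\end{definition}

\begin{lemma}\label{reach}
For every random point $x$, event $E$, tolerance $\epsilon$ and waiting time $T$, there is a trap $(K,\epsilon,T)$ such that:

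(i) for every $\omega$ and every $y\in U(\omega)$ there is an $\epsilon$-$T$-chain from $x|_E$ to $(\omega,y)$;

(ii) for each $t\ge0$, we have $\varphi(t,\omega)x(\omega)\in K(\theta_t\omega)$ for almost every $\omega\in E$ with $t\ge T(\theta_t\omega)$.
\end{lemma}
\noindent{\bf Proof.} Call $(\omega,p)$ {\em attainable} if $p=\varphi(t,\theta_{-t}\omega)q$ with $t\ge T(\omega)$, where either $\theta_{-t}\omega\in E$ and $q=x(\theta_{-t}\omega)$, or there is a chain from $x|_E$ to $(\theta_{-t}\omega,q)$. In that case there is a chain from $x|_E$ to $(\omega,y)$ whenever $d(p,y)<\epsilon(\omega,y)$.

Let $\mathcal P$ consist of the pairs $(p,D)$, with $p$ a random point and $D\in\mathcal F$, such that $(\omega,p(\omega))$ is attainable for all $\omega\in D$. For each $O\in\mathcal O$, apply Lemma \ref{ess}(i) to the events $\{\omega\in D:p(\omega)\in O\}$, $(p,D)\in\mathcal P$. Let $(p_j,D_j)$ be the countably many pairs selected, and set
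\[
K(\omega)=\overline{\{p_j(\omega):\omega\in D_j\}} .
\]
This is a random closed set, and (i) holds. Let $(p,D)\in\mathcal P$. For almost every $\omega\in D$, each $O\in\mathcal O$ containing $p(\omega)$ meets $K(\omega)$. Hence $p(\omega)\in K(\omega)$ almost everywhere on $D$.

Fix $t\ge0$ and $q\in Q$. By (i), the pair
\[
p(\omega)=\varphi(t,\theta_{-t}\omega)q,\qquad D=\{\omega:t\ge T(\omega),\ q\in U(\theta_{-t}\omega)\}
\]
belongs to $\mathcal P$. Since $U$ is open, $K$ is closed and $\varphi(t,\omega)$ is continuous, this gives (\ref{trap}) almost surely. The pair $p(\omega)=\varphi(t,\theta_{-t}\omega)x(\theta_{-t}\omega)$, $D=\{T\le t\}\cap\theta_tE$ gives (ii) in the same way. \hfill$\square$

\medskip
Given a trap, let $Z$ be the set of $(t,\omega)$ satisfying (\ref{trap}). It is product measurable, because the inclusion can be tested on $Q\cap U(\omega)$. Let $G$ be the set of $\omega$ such that $T(\omega)<\infty$ and such that, for Lebesgue almost every $t\ge0$, both $(t,\omega)$ and $(t,\theta_{-t}\omega)$ lie in $Z$. By Fubini's theorem, $G\in\mathcal F$ and $\PP(G)=1$.

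\begin{definition}\label{clock}
Let $N\in\mathbb N$, let $W$ be an event with $W\subset G\cap\{T\le N\}\cap W^*$, and let $f:\Omega\times X\to[0,2]$ be a random continuous function. Assume that for $\omega\in W$
\[
f(\omega,x)=0\iff x\in K(\omega),\qquad f(\omega,x)\ge1\ \mbox{ for }x\notin U(\omega).
\]
Put $a(\omega,x)=\one_W(\omega)f(\omega,x)$. The function
\[
u(z)=\int_0^\infty a(\Theta_tz)\,dt\in[0,\infty],\qquad z\in\Omega\times X,
\]
is called a {\em clock} of the trap. A family of clocks is {\em rich} if, for every trap and every $\eta>0$, it contains a clock of that trap with $\PP(W)>1-\eta$.
\end{definition}

The family of all clocks is rich. Indeed, one can take
\[
f(\omega,x)=\min\{1,d(x,K(\omega))/\epsilon(\omega,x)\}
\]
and apply Lemma \ref{erg}(i) to $G\cap\{T\le N\}$ with $N$ large. Note also that $u(\omega,\cdot)=0$ for $\omega\notin W^*$, since the orbit of such an $\omega$ never meets $W$.

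\begin{lemma}\label{key}
A clock $u$ has the following properties.

(i) For each $z$, the function $t\mapsto u(\Theta_tz)$ is either identically $\infty$, or finite, continuous and nonincreasing.

(ii) If $M>0$, $\sigma\ge N$ and $\int_0^{\sigma-N}\one_W(\theta_t\omega)\,dt>M$, then for every $x$
\begin{equation}\label{finite}
\min\{u(\omega,x),M\}=\min\Big\{\int_0^\sigma a(\Theta_t(\omega,x))\,dt,\ M\Big\}.
\end{equation}
The function $u$ is a random continuous function with values in $[0,\infty]$. If $u(z)<\infty$, then $u(\Theta_tz)=0$ for all large $t$.

(iii) For every $M\ge2N$ there is a waiting time $T_M$ with the following property. If $t\ge T_M(\omega)$, $u(\theta_{-t}\omega,x)\le M$ and $p=\varphi(t,\theta_{-t}\omega)x$, then $u(\omega,p)=0$, and $u(\omega,y)\le2N$ whenever $d(p,y)<\epsilon(\omega,y)$.

(iv) For almost every $\omega\in W$, we have $u(\omega,y)>0$ for all $y\notin K(\omega)$.
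\end{lemma}
\noindent{\bf Proof.} Part (i) follows from $u(z)=u(\Theta_tz)+\int_0^ta(\Theta_sz)\,ds$, and (iv) follows from Lemma \ref{erg}(ii). For the other parts, note that $T\le N$ on $W$, so the definition of $G$ gives
\begin{equation}\label{obs}
\omega\in G,\ y\in U(\omega)\ \Longrightarrow\ a(\Theta_t(\omega,y))=0\ \mbox{ for almost every }t\ge N .
\end{equation}

(ii) Let $z=(\omega,x)$. If $\int_0^\sigma a(\Theta_tz)\,dt>M$, both sides of (\ref{finite}) equal $M$. Otherwise there is $s\in[0,\sigma-N]$ with $\theta_s\omega\in W$ and $f(\Theta_sz)<1$. Then $\theta_s\omega\in G$ and $\varphi(s,\omega)x\in U(\theta_s\omega)$. By (\ref{obs}), $u(\Theta_\sigma z)=0$, which proves (\ref{finite}).

For $\omega\in W^*$ a suitable $\sigma$ exists for every $M$. The right side of (\ref{finite}) is continuous in $x$ by dominated convergence, so $u(\omega,\cdot)$ is continuous. If $u(z)<\infty$, the argument above with $M>u(z)$ gives $u(\Theta_\sigma z)=0$. For $\omega\notin W^*$ both claims are trivial. Measurability follows from Tonelli's theorem.

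(iii) Put $T_M=1$ outside $W^*$, where there is nothing to prove, and $T_M=\infty$ on the null set $W^*\setminus G$. For $\omega\in W^*\cap G$ let $b=\max\{N,T(\omega)\}$, and let $T_M(\omega)$ be the least integer $n\ge b$ with $\int_b^n\one_W(\theta_{-r}\omega)\,dr>M$.

Let $t,x,p$ be as in the statement, and write $x_r=\varphi(t-r,\theta_{-t}\omega)x$. Since $u(\theta_{-t}\omega,x)\le M$, the set of $r\in[b,t]$ with $\theta_{-r}\omega\in W$ and $f(\theta_{-r}\omega,x_r)<1$ has positive measure. As $\omega\in G$, we can choose such an $r$ with $(r,\theta_{-r}\omega)\in Z$. Then $x_r\in U(\theta_{-r}\omega)$ and $p=\varphi(r,\theta_{-r}\omega)x_r$. Since $r\ge N$, (\ref{obs}) gives $u(\omega,p)=0$. Since $r\ge T(\omega)$, (\ref{trap}) gives $p\in K(\omega)$. Thus $d(p,y)<\epsilon(\omega,y)$ implies $y\in U(\omega)$, and then $u(\omega,y)\le2N$ by (\ref{obs}). \hfill$\square$

\medskip
Say that a clock $u$ {\em separates} the ordered pair $(x,y)$ at $\omega$ if $u(\omega,x)<\infty$ and $u(\omega,y)>0$. This means that the random continuous function $e^{-u(\omega,x)}\min\{1,u(\omega,y)\}$ is positive at $(x,y)$.

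Fix a rich family $\mathcal U$. By Lemma \ref{ess}(ii) with $Y=X\times X$, there is a sequence $u_1,u_2,\dots$ in $\mathcal U$ with the following property: for each $u\in\mathcal U$, almost surely every pair separated by $u$ is separated by some $u_j$. Define
\begin{equation}\label{C}
\mathcal C(\omega)=\{(x,y):\mbox{ for every }j,\ u_j(\omega,x)=\infty\mbox{ or }u_j(\omega,y)=0\}.
\end{equation}
The set $\mathcal C$ is product measurable, and its sections are closed and transitive.

\begin{theorem}\label{rel}
The set (\ref{C}) is a random chain relation for $\varphi$. In particular,
\begin{equation}\label{CR}
\CR(\omega)=\{x:u_j(\omega,x)\in\{0,\infty\}\mbox{ for every }j\},
\end{equation}
and two points of this set lie in the same component if and only if all $u_j(\omega,\cdot)$ agree at them.
\end{theorem}
\noindent{\bf Proof.} Suppose that $x\rightsquigarrow y$ on $D$ fails, as witnessed by $E\subset D$, $\epsilon$ and $T$. Take the trap of Lemma \ref{reach}. By part (i) of that lemma, the event $E'=\{\omega\in E:y(\omega)\notin U(\omega)\}$ has positive probability. Choose a clock $u\in\mathcal U$ of this trap with $\PP(W\cap E')>0$. By Lemma \ref{key}(iv), $u(\omega,y(\omega))>0$ almost everywhere on $W\cap E'$.

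By Lemma \ref{reach}(ii) and Fubini's theorem, for almost every $\omega\in E$ we have $a(\Theta_t(\omega,x(\omega)))=0$ for almost every $t\ge N$. Hence $u(\omega,x(\omega))<\infty$. So $u$ separates $(x(\omega),y(\omega))$ almost everywhere on $W\cap E'$, and therefore $(x(\omega),y(\omega))\notin\mathcal C(\omega)$ on a subset of $D$ of positive probability.

Conversely, suppose that $(x(\omega),y(\omega))\notin\mathcal C(\omega)$ on such a subset. By continuity there are a clock $u=u_j$ and numbers $M\ge2N$, $\delta>0$ for which the event
\[
E=\{\omega\in D:u(\omega,x(\omega))\le M,\ \ u(\omega,q)\ge\delta\mbox{ whenever }d(q,y(\omega))<\delta\}
\]
has positive probability. It is an event because it suffices to test $q\in Q$.

Let $\epsilon$ be the tolerance of the trap of $u$, and consider a $\min\{\epsilon,\delta\}$-$T_M$-chain starting from $x|_E$. Lemma \ref{key}(iii) and induction give $u(\omega_i,x_i)\le M$ for all $i$. At the last step they also give a point $p$ with $u(\omega_n,p)=0$ and $d(p,x_n)<\delta$. Thus the chain cannot end at $(\omega,y(\omega))$ with $\omega\in E$, and $x\rightsquigarrow y$ on $D$ fails. The remaining assertions are immediate from (\ref{C}). \hfill$\square$

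\medskip
We now compare $\CR$ with random attractors, using tolerances of class (a). For a random open set $V$, write
\[
V_T(\omega)=\overline{\bigcup_{t\ge T(\omega)}\varphi(t,\theta_{-t}\omega)V(\theta_{-t}\omega)} .
\]
As in \cite[Section 5]{Liu2}, $V$ is {\em absorbing} if, for some $\epsilon$ and $T$, it almost surely contains the open $\epsilon(\omega)$-neighborhood of $V_T(\omega)$. Its {\em attractor} is $A=\bigcap_{n\in\mathbb N}V_n$. Its {\em repeller} $R(\omega)$ is the set of $x$ such that $\varphi(t,\omega)x\notin V(\theta_t\omega)$ for all $t\ge0$. For compact $X$ these are the attractor-repeller pairs of \cite{Liu1,Liu2}.

\begin{theorem}\label{attr}
For every absorbing set, $\CR(\omega)\subset A(\omega)\cup R(\omega)$ almost surely. There is a sequence of absorbing sets whose attractor-repeller pairs satisfy
\[
\CR(\omega)=\bigcap_j[A_j(\omega)\cup R_j(\omega)]\qquad\mbox{almost surely.}
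\]
\end{theorem}
\noindent{\bf Proof.} Let $V$ be absorbing, with data $\epsilon,T$. Fix $n$ and put $T'=\max\{T,n\}$. For $O\in\mathcal O$, the set $\{\omega:V_{T'}(\omega)\cap O\ne\emptyset\}$ is the projection of the measurable set of those $(t,\omega)$ for which $t\ge T'(\omega)$ and $\varphi(t,\theta_{-t}\omega)q\in O$ for some $q\in Q\cap V(\theta_{-t}\omega)$. So it lies in the completion of $\mathcal F$.

Hence there is a null event $\Omega_1$, containing all $\omega$ where absorption fails, such that the set $K_n$ equal to $V_{T'}$ outside $\Omega_1$ and empty on $\Omega_1$ is a random closed set. Its $\epsilon$-neighborhood lies in $V$, so $(K_n,\epsilon,T')$ is a trap. Let $u\in\mathcal U$ be one of its clocks.

Almost every $\omega$ satisfies $\theta_t\omega\notin\Omega_1$ for almost every $t$. Take such an $\omega$ and $x\notin R(\omega)$, say $\varphi(s,\omega)x\in V(\theta_s\omega)$. Then $\varphi(t,\omega)x\in K_n(\theta_t\omega)$ for almost every $t\ge s+N$ with $\theta_t\omega\in W$, so $u(\omega,x)<\infty$. Together with Lemma \ref{key}(iv), this shows that for almost every $\omega\in W$ the clock $u$ separates $(x,x)$ for all $x\notin K_n(\omega)\cup R(\omega)$. Since $\PP(W)$ can be arbitrarily close to $1$, we get $\CR\subset K_n\cup R$ almost surely. As $A=\bigcap_nK_n$ almost surely, the first assertion follows.

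For the second, let $u=u_j$ and $M=2N+1$, and let $V(\omega)$ be the complement of the closure of $\{x:u(\omega,x)>M\}$. This is a random open set with $\{u<M\}\subset V\subset\{u\le M\}$. By Lemma \ref{key}(iii), $V_{T_M}\subset\{u=0\}$, and the $\epsilon$-neighborhood of $V_{T_M}$ lies in $\{u\le2N\}\subset V$. So $V$ is absorbing, and its attractor $A_j$ almost surely lies in $\{u=0\}$. By Lemma \ref{key}(ii), its repeller $R_j$ lies in $\{u=\infty\}$. Now use (\ref{CR}). \hfill$\square$

\section{Complete Lyapunov function}

Fix a smooth nondecreasing function $\chi:\mathbb R\to[0,1]$ which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$, and put $\chi(\infty)=1$. For $m\in\mathbb N$, fix a smooth probability density $\rho_m$ on $\mathbb R$ which is positive exactly on $(0,m)$. For a clock $u$ define
\[
l_{u,m}(z)=\int_0^m\rho_m(s)\,\chi(u(\Theta_sz))\,ds .
\]

\begin{lemma}\label{piece}
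Let $l=l_{u,m}$.

(i) The function $t\mapsto l(\Theta_tz)$ is $C^\infty$. Its $i$-th derivative is $l^{(i)}(\Theta_tz)$, where
\[
l^{(i)}(z)=(-1)^i\int_0^m\rho_m^{(i)}(s)\,\chi(u(\Theta_sz))\,ds
\]
is a bounded random continuous function.

(ii) We have $0\le l\le1$ and $l^{(1)}\le0$. Also $l=0$ where $u=0$, and $l=1$ where $u=\infty$.

(iii) If $0<u(z)<\infty$, then $0<l_{u,m}(z)<1$ and $l^{(1)}_{u,m}(z)<0$ for all large $m$.
\end{lemma}
\noindent{\bf Proof.} By Lemma \ref{key}(i), $\gamma(s)=\chi(u(\Theta_sz))$ is continuous and nonincreasing. We have $l(\Theta_tz)=\int_0^\infty\rho_m(s-t)\gamma(s)\,ds$. Differentiation under the integral, Lemma \ref{key}(ii) and dominated convergence give (i). Integration by parts gives
\[
l^{(1)}(z)=\int_0^m\rho_m\,d\gamma\le0 ,
\]
and the rest of (ii) follows from Lemma \ref{key}(i). In case (iii) we have $\gamma(0)>0$, and $\gamma(m)=0$ for large $m$ by Lemma \ref{key}(ii). The continuity of $\gamma$ and the positivity of $\rho_m$ on $(0,m)$ then give the strict inequalities. \hfill$\square$

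\medskip
Enumerate the functions $l_{u_j,m}$, $j,m\in\mathbb N$, as $l_1,l_2,\dots$. Choose positive constants $c_n$ with
\begin{equation}\label{cn}
c_1\le\tfrac12,\qquad c_{n+1}\le\tfrac13c_n,\qquad c_n\sup|l_n^{(i)}|\le2^{-n}\quad(0\le i\le n),
\end{equation}
and set
\begin{equation}\label{L}
L=\sum_{n=1}^\infty c_nl_n,\qquad \Sigma=\Big\{\sum_{n=1}^\infty c_n\delta_n:\delta_n\in\{0,1\}\Big\}.
\end{equation}
Since $\sum_{i>n}c_i<c_n$, a point of $\Sigma$ determines its digits $\delta_n$. Thus $\Sigma\subset[0,1]$ is homeomorphic to $\{0,1\}^{\mathbb N}$, and so it is compact and nowhere dense.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Let $\mathcal C$ be given by Theorem \ref{rel}. We check the four properties for (\ref{L}).

(1) By (\ref{cn}), every series $\sum_nc_nl_n^{(i)}$ converges uniformly on $\Omega\times X$. Now apply Lemma \ref{piece}(i).

(2) The conditions $u_j=0$ and $u_j=\infty$ persist along forward orbits. By (\ref{CR}), each $l_n$ is therefore constant, equal to $0$ or $1$, along the forward orbit of a point of $\CR(\omega)$. If $x\notin\CR(\omega)$, then $l_n^{(1)}(\omega,x)<0$ for some $n$ by Lemma \ref{piece}(iii). All the $l_n^{(1)}$ are nonpositive everywhere. Hence $\dot L(\omega,x)<0$ and $L(\Theta_t(\omega,x))<L(\omega,x)$ for $t>0$.

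(3) On $\CR(\omega)$ each $l_n$ takes only the values $0$ and $1$, so $L$ takes values in $\Sigma$. If $X$ is compact, then $\CR(\omega)$ is compact, and so is its image under $L(\omega,\cdot)$.

(4) At a point of $\CR(\omega)$, the value of $L$ determines all the $l_n$, and hence all the $u_j$. Conversely, the $u_j$ determine $L$ there. The first assertion thus follows from Theorem \ref{rel}.

Let $(x,y)\in\mathcal C(\omega)$. For every $n$ we have $l_n(\omega,x)=1$ or $l_n(\omega,y)=0$. Hence $l_n(\omega,x)\ge l_n(\omega,y)$, and so $L(\omega,x)\ge L(\omega,y)$. Equality forces $l_n(\omega,x)=l_n(\omega,y)\in\{0,1\}$ for all $n$. By Lemma \ref{piece}(iii) both points then belong to $\CR(\omega)$, and by the first assertion they lie in the same component. \hfill$\square$

\begin{remark}\rm
In \cite{Liu2} the components are labelled by nonrandom values of $L$, and they are ordered by chains which are not restricted to an event. This ordering also holds here. Suppose that on an event $E$ of full measure the random points $x,y$ lie in $\CR$ and have constant values $c<c'$ of $L$. The first digit in which $c$ and $c'$ differ yields a clock with $u(\omega,x(\omega))=0$ and $u(\omega,y(\omega))=\infty$ on $E$. By Lemma \ref{key}(iii), no $\epsilon$-$T_{2N}$-chain leads from $x|_E$ to $(\omega,y(\omega))$ with $\omega\in E$.
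\end{remark}

\begin{example}\rm
The compactness assertion in (3) cannot be extended to noncompact $X$. For $\dot x=-\sin^2\pi x$ on $\mathbb R$, the chain recurrent set is $\mathbb Z$, and an orbit runs from $n+1$ to $n$ for every $n$. Every continuous complete Lyapunov function is therefore strictly increasing on $\mathbb Z$, and its set of values there has no maximum. \hfill$\square$
\end{example}

\section{Extension to smooth systems}

In this section $X$ is a second countable smooth manifold of finite dimension, without boundary. Fix a Riemannian metric. For compact $S\subset X$ put $\|F\|_{j,S}=\max_{i\le j}\sup_S|\nabla^iF|$, and write $\|F\|_j$ when the supremum is taken over all of $X$. Let $S_n$ be compact sets with $S_n\subset{\rm int}\,S_{n+1}$ and $\bigcup_nS_n=X$. If $X$ is compact, we take $S_n=X$.

\begin{definition}
The RDS $\varphi$ is {\em of class $C^k$} if, for each $\omega$, the map $(s,t,x)\mapsto\varphi(t,\theta_s\omega)x$ and its $x$-derivatives up to order $k$ exist and are continuous on $\mathbb R\times[0,\infty)\times X$.
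\end{definition}

For random flows this is the usual notion \cite{Ar}, since $\varphi(t,\theta_s\omega)=\varphi(t+s,\omega)\circ\varphi(s,\omega)^{-1}$. When $X$ is compact, put
\[
\Lambda_j(\omega)=\sup\{\|F\circ\varphi(t,\theta_s\omega)\|_j:\ \|F\|_j\le1,\ s,t\ge0,\ s+t\le1\}\ge1 .
\]
This is a random variable, because countably many $F,s,t$ suffice. It is bounded by a polynomial in the supremum of the $C^j$ norms of the maps involved. The integrability condition in Theorem \ref{smooth} is
\begin{equation}\label{IC}
\int_\Omega\log\Lambda_j\,d\PP<\infty\qquad\mbox{for every finite }j\le k .
\end{equation}
It holds for stochastic differential equations with smooth coefficients on compact manifolds; see \cite{Kif}.

Call a clock {\em smooth} if $f(\omega,\cdot)$ is $C^\infty$ and $\sup_{\omega\in W}\|f(\omega,\cdot)\|_{j,S}<\infty$ for every $j$ and every compact $S$.

\begin{lemma}\label{rich}
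The smooth clocks form a rich family.
\end{lemma}
\noindent{\bf Proof.} Let $(K,\epsilon,T)$ be a trap and $\eta>0$. Cover $X$ by relatively compact open sets $O_1,O_2,\dots$. Each $\inf_{O_i}\epsilon(\omega,\cdot)$ is a positive random variable. So we can choose $N$ and numbers $\delta_i>0$ such that
\[
W_0=G\cap\{T\le N\}\cap\bigcap_i\{\omega:\epsilon(\omega,\cdot)\ge\delta_i\mbox{ on }O_i\}
\]
has probability greater than $1-\eta$. Put $W=W_0\cap W_0^*$.

Take a locally finite smooth partition of unity $(\psi_n)$ such that each set $\{\psi_n>0\}$ lies in some $O_i$ and has $d$-diameter less than the corresponding $\delta_i$. Take also smooth compactly supported functions $\beta_n\ge0$ such that the sets $\{\beta_n>0\}$ form a basis of $X$ and $\sum_n\|\beta_n\|_n\le1$. Define
\[
f(\omega,x)=\sum_{n:\ \psi_n=0\ {\rm on}\ K(\omega)}\psi_n(x)\ +\sum_{n:\ \beta_n=0\ {\rm on}\ K(\omega)}\beta_n(x).
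\]
The conditions on the indices are measurable in $\omega$. We have $0\le f\le2$, and all derivatives of $f$ are bounded on compact sets, uniformly in $\omega$. Both sums vanish on $K(\omega)$, and the second is positive outside $K(\omega)$.

Finally let $\omega\in W$ and $x\notin U(\omega)$. If $\psi_n(x)>0$, then $\{\psi_n>0\}$ has diameter less than $\delta_i\le\epsilon(\omega,x)\le d(x,K(\omega))$, so it misses $K(\omega)$. Hence the first sum equals $1$ at $x$. \hfill$\square$

\begin{lemma}\label{reg}
Let $\varphi$ be of class $C^k$, let $u$ be a smooth clock, let $l=l_{u,m}$, and let $g$ be $l$ or $l^{(1)}$.

(i) For every $\omega$, the function $g(\theta_r\omega,x)$ has $x$-derivatives up to order $k$, jointly continuous in $(r,x)$. Those of $l(\omega,\cdot)$ of positive order vanish where $u(\omega,\cdot)\in\{0,\infty\}$.

(ii) If $X$ is compact and (\ref{IC}) holds, then for every finite $j\le k$ we have almost surely $\log^+\|g(\theta_r\omega,\cdot)\|_j=o(|r|)$ as $r\to\pm\infty$.
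\end{lemma}
\noindent{\bf Proof.} Outside $W^*$ we have $g=0$, so let $\omega\in W^*$. For $r\in\mathbb R$, let $\sigma_r$ be the least integer $\sigma\ge m+N$ with
\[
\int_{r+m}^{r+\sigma-N}\one_W(\theta_t\omega)\,dt>1 .
\]
Apply (\ref{finite}) with $M=1$ at $\theta_{r+s}\omega$, $0\le s\le m$. Since $\chi=1$ on $[1,\infty]$, we obtain, for every $\tau\ge r+\sigma_r$,
\begin{equation}\label{form}
l(\theta_r\omega,x)=\int_0^m\rho_m(s)\,\chi\Big(\int_{r+s}^\tau\one_W(\theta_t\omega)\,f\big(\theta_t\omega,\varphi(t-r,\theta_r\omega)x\big)\,dt\Big)\,ds .
\end{equation}
The same formula holds for $l^{(1)}$, with $-\rho_m'$ in place of $\rho_m$.

(i) One value of $\tau$ serves for all $r$ in a bounded interval. For such $r$, and for $x$ in a compact set, the $x$-derivatives of the inner integrand of any fixed order $j\le k$ are uniformly bounded. For each fixed $t$ they are continuous in $(r,x)$ on $\{r\le t\}$. Differentiation under the integrals and dominated convergence prove the first assertion.

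Now take $r=0$. If $u(\omega,x)=0$, the inner integral vanishes for every $s$. If $u(\omega,x)=\infty$, it is at least $1$ by (\ref{finite}). All derivatives of $\chi$ of positive order vanish at these values, and the second assertion follows by the chain rule.

(ii) Take $\tau=r+\sigma_r$. For $r\le t\le\tau$, the cocycle property shows that the operator $F\mapsto F\circ\varphi(t-r,\theta_r\omega)$ on $C^j(X)$ has norm at most
\[
\Pi_r=\prod_{i=\lfloor r\rfloor}^{\lfloor r\rfloor+\sigma_r}\Lambda_j(\theta_i\omega).
\]
Hence (\ref{form}) and the chain rule give
\[
\|g(\theta_r\omega,\cdot)\|_j\le C(1+\sigma_r\Pi_r)^j
\]
with a nonrandom constant $C$. For $0<\eta<1$, the definition of $W^*$ implies that
\[
\frac1{|r|}\int_{r+m}^{r+\eta|r|-N}\one_W(\theta_t\omega)\,dt
\]
has positive limits as $r\to\pm\infty$. Therefore $\sigma_r=o(|r|)$. By (\ref{IC}) and Birkhoff's theorem, the averages $n^{-1}\sum_{i=0}^{n-1}\log\Lambda_j(\theta_{\pm i}\omega)$ have finite limits almost surely. Now $\log\Pi_r$ is a difference of two such sums, whose lengths are both $|r|+o(|r|)$. So $\log\Pi_r=o(|r|)$, and (ii) follows. \hfill$\square$

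\medskip
\noindent{\bf Proof of Theorem \ref{smooth}.} By Lemma \ref{rich}, we may carry out the construction of Sections 3 and 4 with $\mathcal U$ the family of smooth clocks. It remains to choose the $c_n$. Put
\[
p_n(\omega,r)=\|l_n(\theta_r\omega,\cdot)\|_{\min\{k,n\},S_n}+\|l_n^{(1)}(\theta_r\omega,\cdot)\|_{\min\{k,n\},S_n}.
\]
This is measurable in $\omega$ and continuous in $r$. In general let $b_n(\omega)=\sup_{|r|\le n}p_n(\omega,r)$. Under the hypotheses of (ii), let instead
\[
b_n(\omega)=\sup_{r\in\mathbb R}e^{-|r|/n}p_n(\omega,r).
\]
By Lemma \ref{reg}, $b_n$ is an almost surely finite random variable in both cases. Choose $c_n$ satisfying (\ref{cn}) and $\PP(c_nb_n>2^{-n})\le2^{-n}$. By the Borel--Cantelli lemma, almost surely $c_nb_n\le2^{-n}$ for all large $n$.

Consequently, for almost every $\omega$,
\[
\sum_nc_n\sup_{|r|\le\nu}\big(\|l_n(\theta_r\omega,\cdot)\|_{j,S_\nu}+\|l_n^{(1)}(\theta_r\omega,\cdot)\|_{j,S_\nu}\big)<\infty
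\]
for all $\nu\in\mathbb N$ and all finite $j\le k$. The set of $\omega$ with this property is measurable and $\theta$-invariant. On it we may differentiate the series for $L$ and $\dot L$ term by term. Thus (i) follows from Lemma \ref{reg}(i) and (\ref{CR}).

Under the hypotheses of (ii), for almost every $\omega$, all sufficiently large $\nu\ge j$ and all $r$,
\[
\|L(\theta_r\omega,\cdot)\|_j\le\sum_{n<\nu}c_n\|l_n(\theta_r\omega,\cdot)\|_j+e^{|r|/\nu}.
\]
By Lemma \ref{reg}(ii),
\[
\limsup_{r\to\pm\infty}\frac1{|r|}\log^+\|L(\theta_r\omega,\cdot)\|_j\le\frac1\nu .
\]
Let $\nu\to\infty$. The resulting property of $\omega$ is again $\theta$-invariant, which completes the proof. \hfill$\square$

\medskip
We finish by showing that Theorem \ref{smooth}(ii) is optimal.

\begin{example}\label{sharp}\rm
Let $(Y_n)_{n\in\mathbb Z}$ be independent, identically distributed, nonnegative random variables. Let $\theta$ be the suspension flow with roof $1$ over their shift. It is ergodic, and its points are $\omega=((Y_n),s)$ with $0\le s<1$. Put $\xi(\omega)=(1-s)e^{Y_0}+se^{Y_1}$. Then $t\mapsto\xi(\theta_t\omega)$ is continuous and equals $e^{Y_n}$ at $t=n-s$. On the circle $X=\mathbb R\cup\{\infty\}$, with its angular metric, define
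\[
\varphi(t,\omega)x=\xi(\theta_t\omega)+e^{-t}(x-\xi(\omega)),\qquad\varphi(t,\omega)\infty=\infty .
\]
These are M\"obius maps, so $\varphi$ is of class $C^\infty$ and $\log\Lambda_j\le C_j(1+Y_0+Y_1+Y_2)$. Thus (\ref{IC}) holds if $\mathbb EY_0<\infty$.

The random points $\xi$ and $\infty$ are stationary solutions. By Poincar\'e recurrence, chains of length one show that both lie in $\CR$ almost surely. Take $T=1$, and let $\epsilon(\omega)$ be the distance between $[\xi(\omega)-\frac12,\xi(\omega)+\frac12]$ and the complement of $(\xi(\omega)-1,\xi(\omega)+1)$. Every $\epsilon$-$T$-chain starting from $\xi$ stays in $(\xi-1,\xi+1)$. Hence $\xi$ and $\infty$ almost surely lie in different components.

Let $L$ be {\em any} measurable function which, for almost every $\omega$, is constant along the forward orbits starting in $\CR(\omega)$ and separates its components. By ergodicity there are constants $c\ne c'$ such that, almost surely, $L(\theta_t\omega,\xi(\theta_t\omega))=c$ and $L(\theta_t\omega,\infty)=c'$ for all $t\ge0$. Since $d(\xi,\infty)\le2/\xi$, we get
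\begin{equation}\label{lip}
{\rm Lip}\,L(\theta_{n-s}\omega,\cdot)\ge\tfrac12|c-c'|\,e^{Y_n},\qquad n\ge1 .
\end{equation}
If $Y_0$ is unbounded, the same two points show that $L$ has no nonrandom modulus of continuity. If $\mathbb EY_0=\infty$, then $\limsup_nY_n/n=\infty$ almost surely. By (\ref{lip}) the Lipschitz constant of $L$ is then not tempered, so (\ref{IC}) cannot be omitted.

Finally, let $\kappa$ be any positive nondecreasing function with $\kappa(t)=o(t)$. Choose integers $n_i\ge2^i$ with $i\kappa(n_i)\le y_i:=2^{-i}n_i$. Let the law of $Y_0$ have mass $1/n_i$ at $y_i$ for each $i\ge1$, and the remaining mass at $0$. Then $\mathbb EY_0=1$, so (\ref{IC}) holds. On the other hand, for every $C>0$,
\[
\sum_{n\ge1}\PP(Y_n\ge C\kappa(n))\ge\sum_{i\ge C}n_i\cdot\frac1{n_i}=\infty .
\]
The second Borel--Cantelli lemma and (\ref{lip}) give
\[
\limsup_{t\to\infty}\frac{\log^+{\rm Lip}\,L(\theta_t\omega,\cdot)}{\kappa(t)}=\infty\qquad\mbox{almost surely.}
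\]
So the bound $o(|t|)$ in Theorem \ref{smooth}(ii) cannot be replaced by any prescribed sublinear rate, even for $C^\infty$ systems on the circle. \hfill$\square$
\end{example}

\end{document}
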